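\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=22mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}
\newcommand{\oa}{\overline a}
\newcommand{\ou}{\overline u}
\newcommand{\oR}{\overline R}
\newcommand{\D}{\mathbb D_0}
\newcommand{\Dr}{\mathbb D}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\Cc}{\mathbf{C_c^\infty}}
\newcommand{\En}{\mathfrak E_\kappa}
\newcommand{\Qn}{\mathfrak Q_\kappa}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
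\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Well-posedness for a $2\times2$ system of conservation laws with discontinuous flux, resonance and vacuum,\\ and application to vehicular traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the non-symmetric Keyfitz-Kranzer system $\partial_t\bU+\partial_x(c(x)\,\calV(\rho,q/\rho)\,\bU)=0$ for $\bU=(\rho,q)$, where $c$ has locally bounded variation and the density flux is strictly concave. We prove that a Kruzhkov-type entropy condition selects at most one solution for every bounded measurable initial datum. The solution exists if the free speed of the datum agrees almost everywhere with a lower semicontinuous function, in particular for all $\BV$ data, and it is the strong limit of follow-the-leader approximations. No smallness is required, the first characteristic speed may change sign, and vacuum is allowed. An example shows that existence can fail without the semicontinuity assumption. The result extends to general pressure laws, including $p(\rho)=\rho^\gamma$, a theorem of Chiarello, Fagioli and Rosini on the logarithmic pressure with congested $\BV$ data and piecewise constant $c$.
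\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the $2\times2$ system of conservation laws with unknown $\bU=(\rho,q)$ and discontinuous flux
\begin{equation}\label{e:flux}
f(x,\bU)=c(x)\,\calV(\rho,w)\,\bU,\qquad w=q/\rho.
\end{equation}
In traffic modelling, $\rho$ is the density, $w$ is a marker carried by the vehicles, and $c$ describes the road. For constant $c$ one recovers the Aw-Rascle-Zhang (ARZ) model \cite{AR,Zhang}, in which $\calV=w-p(\rho)$, and its generalisation \cite{FHS}.

For constant $c$ and away from vacuum, the system is strictly hyperbolic and of Temple type, and a theory for large data is available \cite{BB,Bianchini}. Less is known near vacuum. Existence was obtained by wave-front tracking in \cite{ADR} and by a many-particle limit in \cite{DFR}, but the entropy inequalities of \cite{ADR} do not guarantee uniqueness, see \cite[Remark~2.1]{ADR}. Marconi and Spinolo \cite{MS} prove uniqueness with vacuum when the marker is Lipschitz continuous and has further regularity. Colombo, Guerra and Marcellini \cite{CGM} have recently proved existence for $\BV$ data and very general speed laws, and uniqueness for $\BV$ solutions bounded away from vacuum.

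A variable coefficient brings a second difficulty, namely the resonance between the first characteristic family and the stationary waves produced by $c$. For a related model of polymer flooding, Guerra and Shen \cite{GS} obtain existence by compensated compactness. The two papers closest to ours take $\calV=V(w-p(\rho))$ in \eqref{e:flux}, and their theorems on the Cauchy problem exclude both this resonance and vacuum. Chiarello, Fagioli and Rosini \cite{CFR} prove existence and uniqueness when $p$ is logarithmic, $c$ is piecewise constant with finitely many jumps, and the datum is $\BV$ and satisfies a flux bound that keeps the first characteristic speed negative. Chiarello, Fagioli, Polizzi and Rosini \cite{CFPR} allow general genuinely non-linear pressure laws and $c\in\BV$. They prove existence of weak solutions when $\TV(\bU_o)+\TV(c)$ is small and both characteristic speeds stay away from zero.

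Our main result, Theorem~\ref{t:main}, removes these restrictions. It gives existence, uniqueness and continuous dependence for every strictly concave density flux with finite wave speeds and every $c\in\BV_{\rm loc}$ lying between two positive constants. The data range over the whole physical domain, from vacuum to jam. The initial density is only measurable, and the only requirement on the initial marker is that the free speed $\calV(0,w_o)$ agrees almost everywhere with a lower semicontinuous function. Uniqueness holds even without this requirement, whereas existence may fail. To our knowledge, uniqueness with both vacuum and a discontinuous marker is new even for the classical ARZ model with $c\equiv1$. Concavity is assumed in \cite{CFR,CFPR} as well. It is not assumed in \cite{CGM,MS}, whose results are therefore not contained in ours.

The proof uses no bound on the total variation of the solution. We show that an entropy solution moves each vehicle at least as far as any motion that respects the speed law. First, the entropy inequalities yield a minimum principle for the trajectories, which remains valid across the jumps of $c$. Second, a competing motion is described by its passage times, which satisfy a convex differential constraint and can therefore be regularised. The delicate case is that of a jam lying across a jump of $c$, where the passage times are discontinuous. We handle it by showing that the set on which the regularisation fails has small projections on both coordinate axes. Existence is proved with the follow-the-leader scheme.

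Several ingredients come from earlier work. The entropy pairs are Eulerian forms of the Kruzhkov pairs \cite{Kruzhkov} in mass coordinates, as in \cite{ADR}, and the term that compensates for the variation of $c$ is that of \cite{KRT,CFR}. Mass coordinates and renormalisation go back to \cite{Wagner,Panov}. Variational descriptions of traffic flow, including the one by passage times, are developed in \cite{Daganzo,LL,LK}, and similar monotone Hamilton-Jacobi equations with discontinuous coefficients arise in last passage percolation \cite{GKS,Calder}. For the follow-the-leader scheme see \cite{AKMR,DFR,DS,CGM}. We identify its limit by a monotonicity argument in the spirit of \cite{BS}.

Section~\ref{s:system} contains the assumptions, the statements and the application to the ARZ model. The minimum principle is established in Section~\ref{s:min}. Sections~\ref{s:uni} and~\ref{s:ex} contain the proofs of Theorems~\ref{t:uni} and~\ref{t:main}.

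\section{The system and main notation}\label{s:system}

We study the Cauchy problem
\begin{equation}\label{e:CP}
\left\{\begin{array}{@{}l}
\partial_t\rho+\partial_x(c\,v\,\rho)=0,\\[3pt]
\partial_tq+\partial_x(c\,v\,q)=0,
\end{array}\right.
\qquad v\doteq\calV(\rho,w),\quad w\doteq\frac q\rho,\qquad \bU(0,\cdot)=\bU_o=(\rho_o,\rho_ow_o),
\end{equation}
and write $\D\doteq[0,+\infty)\times\R$ and $\Dr\doteq(0,+\infty)\times\R$. Constants $0<\uc\le\oc$ and $\uw<\ow$ are fixed, and the following assumptions are in force throughout.
\begin{enumerate}[leftmargin=10mm]
\item[\bf(C)] The coefficient $c$ is right-continuous and belongs to $\BV_{\rm loc}(\R;[\uc,\oc])$.
\item[\bf(V)] The jam density $R\colon[\uw,\ow]\to(0,+\infty)$ is continuous, and $\calV$ is continuous on $\{(\rho,w):0\le\rho\le R(w)\}$. The function $F_w(\rho)\doteq\rho\,\calV(\rho,w)$ is strictly concave on $[0,R(w)]$ and vanishes at $R(w)$, and $\sup_w\Lip(F_w)<+\infty$.
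\end{enumerate}
The physical domain is
\[\calU\doteq\{(\rho,\rho w): w\in[\uw,\ow],\ 0\le\rho\le R(w)\}.\]
At vacuum the flux is zero and no value is assigned to $w$. We denote by $(Dc)^-$ the negative part of the measure $Dc$, and let $c_{\min}(x)\doteq\min\{c(x^-),c(x^+)\}$. The \emph{free speed} and the \emph{jam spacing} are
\[a(w)\doteq\calV(0,w),\qquad \theta_0(w)\doteq1/R(w).\]
We also set
\[\oa\doteq\max a,\qquad\oR\doteq\max R,\qquad L\doteq\max\{\oa,\oR\sup_w\Lip(F_w)\},\qquad\ou\doteq\oc\,L.\]

\begin{lemma}\label{l:theta}
The function $g_w(s)\doteq\calV\bigl(1/(\theta_0(w)+s),w\bigr)$ is an increasing, strictly concave and $L$-Lipschitz bijection of $[0,+\infty)$ onto $[0,a(w))$. Define the spacing at speed $\kappa\ge0$ by
\[\theta_\kappa(w)\doteq\theta_0(w)+g_w^{-1}(\kappa)\ \text{ if }\kappa<a(w),\qquad\theta_\kappa(w)\doteq+\infty\ \text{ otherwise}.\]
Then $(\kappa,w)\mapsto\theta_\kappa(w)\in(0,+\infty]$ is continuous, and it is strictly convex in $\kappa$ where finite. If $\kappa<\kappa'$, then $\theta_\kappa$ is bounded on $\{a\ge\kappa'\}$ and $\theta_{\kappa'}\ge\theta_\kappa+(\kappa'-\kappa)/L$.
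\end{lemma}

\begin{proof}
The function $\tau\mapsto\calV(1/\tau,w)=\tau F_w(1/\tau)$ inherits strict concavity from $F_w$. It vanishes at $\theta_0(w)$ with slope at most $R(w)\Lip(F_w)$, is positive afterwards, and tends to $a(w)$. This gives the properties of $g_w$ and of its inverse. The number $1/\theta_\kappa(w)$ is the only $\rho\in[0,R(w)]$ with $\calV(\rho,w)=\min\{\kappa,a(w)\}$, so it depends continuously on $(\kappa,w)$.
\end{proof}

\subsection{Main properties of the system}

When $\calV$ is smooth, the characteristic speeds are $\lambda_1=c\,F_w'(\rho)$ and $\lambda_2=c\,v$. The first changes sign inside $\calU$, the second vanishes at the jam density, and the two coincide at vacuum. We shall work with the trajectories of the vehicles, which make sense in all these regimes.

\begin{definition}\label{d:weak}
Let $\bU_o\colon\R\to\calU$ be measurable. A measurable function $\bU\colon\D\to\calU$ is a weak solution of \eqref{e:CP} if
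\[\iint_{\D}(\partial_t\varphi+c\,v\,\partial_x\varphi)\,\bU\dd x\dd t+\int_\R\bU_o\,\varphi(0,\cdot)\dd x=\mathbf 0\qquad\text{for all }\varphi\in\Cc(\D).\]
\end{definition}

Let $M_o(x)\doteq\int_0^x\rho_o$, and let $J\doteq(\inf M_o,\sup M_o)$ be the set of \emph{labels}. A \emph{counting function} is a Lipschitz function $M$ on $\D$ with $M(0,\cdot)=M_o$ and
\begin{equation}\label{e:M}
0\le-\partial_tM\le\ou\,\partial_xM.
\end{equation}
For $s<t$ it satisfies $M(s,x-\ou\,(t-s))\le M(t,x)\le M(s,x)$, so $M(t,\cdot)$ and $M_o$ have the same limits at $\pm\infty$. These inequalities make all our statements trivial if $\rho_o=0$ a.e., and we assume from now on that $J\ne\emptyset$.

The position of the vehicle with label $m$ is
\[X(t,m)\doteq\inf\{x:M(t,x)>m\}\in[-\infty,+\infty].\]
It is right-continuous in $m$, and it is finite and strictly increasing on $J$. The level set $\{M(t,\cdot)=m\}$ is the closed interval with end points $X(t,m^-)$ and $X(t,m)$. Wherever $X$ is finite,
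\begin{equation}\label{e:Lip}
0\le X(t,m)-X(s,m)\le\ou\,(t-s)\qquad\text{for }s<t.
\end{equation}
The map $(t,m)\mapsto(t,X(t,m))$ pushes the Lebesgue measure on $(0,+\infty)\times J$ forward to $\partial_xM\dd x\dd t$. Thus, for a.e.\ $(t,m)$, the function $M$ is differentiable at $(t,X(t,m))$ with $\partial_xM>0$. By monotonicity, $X$ is then differentiable at $(t,m)$, with
\begin{equation}\label{e:dX}
\partial_mX=1/\partial_xM,\qquad\partial_tX=-\partial_tM/\partial_xM.
\end{equation}
Partial derivatives of monotone functions are always meant pointwise. Distributional derivatives of such functions are denoted by $D$.

Finally, we introduce the following functions, which depend only on $\bU_o$:
\[X_o\doteq X(0,\cdot),\qquad W\doteq w_o\circ X_o\ \text{ on }J,\qquad W\doteq\ow\ \text{ on }\R\setminus J,\qquad\Theta(m)\doteq\int_0^m\theta_0(W).\]

\begin{lemma}\label{l:Lag}
A measurable function $\bU\colon\D\to\calU$ is a weak solution of \eqref{e:CP} if and only if $\bU=\partial_xM\,(1,W(M))$ for a counting function $M$ such that
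\begin{equation}\label{e:HJ}
\partial_tX=c(X)\,\calV(1/\partial_mX,W)\qquad\text{a.e.\ in }(0,+\infty)\times J.
\end{equation}
In this case $X(t,\cdot)-\Theta$ is non-decreasing on $J$ for every $t$, and
\begin{equation}\label{e:ren}
\partial_t(\rho\,\phi(w))+\partial_x(c\,v\,\rho\,\phi(w))=0\qquad\text{for every continuous }\phi.
\end{equation}
\end{lemma}

\begin{proof}
A weak solution has Lipschitz potentials $M$ and $P$ with $\partial_x(M,P)=\bU$, $\partial_t(M,P)=-c\,v\,\bU$ and $(M,P)(0,x)=\int_0^x\bU_o$. Then $M$ is a counting function, and $\partial_tX=(c\,v)(t,X)$ a.e.\ by \eqref{e:dX}. Hence the Lipschitz function $t\mapsto P(t,X(t,m))$ is constant for a.e.\ $m$, and for all $m\in J$ by right-continuity. Differentiating $P(t,X(t,m))=P(0,X_o(m))$ in $m$ gives $w(t,X(t,m))=W(m)$ a.e. This proves $q=\rho\,W(M)$ and \eqref{e:HJ}. The monotonicity of $X(t,\cdot)-\Theta$ follows from $\partial_mX=1/\rho\ge\theta_0(W)$ for a.e.\ $t$, and from \eqref{e:Lip} for all $t$.

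Conversely, \eqref{e:M}, \eqref{e:dX} and \eqref{e:HJ} give $\partial_tM=-c\,v\,\rho$ a.e. By the chain rule, $\int_0^M\phi(W)$ is then a potential for \eqref{e:ren}, and its $x$-derivative at $t=0$ is $\rho_o\,\phi(w_o)$. The choices $\phi=1$ and $\phi(w)=w$ give Definition~\ref{d:weak}.
\end{proof}

\subsection{Main result}

For $\kappa>0$ and for states with $\rho>0$ and $a(w)>\kappa$, we set
\begin{equation}\label{e:pair}
\En(\bU)\doteq(\rho\,\theta_\kappa(w)-1)^+,\qquad\Qn(\bU,c)\doteq c\,\bigl(v\,\En(\bU)-(\kappa-v)^+\bigr).
\end{equation}
Both functions vanish when $v\ge\kappa$, and we define them to be zero at vacuum. We impose the entropy inequality with parameter $\kappa$ wherever the vehicles are able to drive faster than $\kappa$.

\begin{definition}\label{d:entropy}
A weak solution $\bU$ of \eqref{e:CP} is an entropy solution if, for every $\kappa>0$ and every open set $\Omega\subset\Dr$ with $\essinf_{\Omega\cap\{\rho>0\}}a(w)>\kappa$, we have
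\begin{equation}\label{e:entropy}
\iint_\Omega\bigl(\En\,\partial_t\varphi+\Qn\,\partial_x\varphi\bigr)\dd x\dd t+\kappa\iint_\Omega\varphi\dd(Dc)^-(x)\dd t\ge0\qquad\text{for all }0\le\varphi\in\Cc(\Omega).
\end{equation}
\end{definition}

\begin{remark}
Consider a piecewise constant solution with constant $w$. Where $c$ is constant, \eqref{e:entropy} forbids downward jumps of the density, including jumps to vacuum. At a stationary jump with $\rho_->\rho_+$, it requires the flow to be at least $c_{\min}F_w(\rho)$ for all $\rho\in(\rho_+,\rho_-)$. Thus a queue discharges into free traffic at full capacity. In the setting of \cite{CFR}, \eqref{e:entropy} is equivalent to the entropy inequality of that paper for $t>0$, see the proof of Corollary~\ref{c:log}.
\end{remark}

Uniqueness requires no regularity of the initial datum.

\begin{theorem}\label{t:uni}
Assume {\bf(C)} and {\bf(V)}. For every measurable $\bU_o\colon\R\to\calU$, problem \eqref{e:CP} has at most one entropy solution. Its trajectories $X$ satisfy $X\ge\widetilde X$ for the trajectories $\widetilde X$ of any weak solution of \eqref{e:CP}. If instead $\widetilde X$ comes from an entropy solution with the same datum and with another coefficient $\tilde c$ satisfying {\bf(C)}, then
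\begin{equation}\label{e:cstab}
|X(t,m)-\widetilde X(t,m)|\le\frac{\ou}{\uc}\,t\,\|c-\tilde c\|_{\mathbf L^\infty(\R)}\qquad\text{for all }t\ge0,\ m\in J.
\end{equation}
\end{theorem}

For existence we need the lower semicontinuous envelope of the initial free speed,
\[a_o(x)\doteq\lim_{r\downarrow0}\ \essinf\{a(w_o(x')):|x'-x|<r,\ \rho_o(x')>0\},\]
where in this formula the essential infimum over a null set is $\oa$. We always have $a_o\le a(w_o)$ a.e.\ on $\{\rho_o>0\}$. Our assumption is that equality holds:
\begin{equation}\label{e:lsc}
a_o=a(w_o)\quad\text{a.e.\ on }\{\rho_o>0\}.
\end{equation}
This means that $a(w_o)$ agrees a.e.\ on $\{\rho_o>0\}$ with a lower semicontinuous function. It is true if $w_o$ or $\bU_o$ is continuous almost everywhere, in particular if one of them is in $\BV_{\rm loc}$. If $a$ is constant, it is true for every datum.

\begin{theorem}\label{t:main}
Assume {\bf(C)} and {\bf(V)}, and let $\bU_o\colon\R\to\calU$ be a measurable function satisfying \eqref{e:lsc}.
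\begin{enumerate}[leftmargin=*]
\item Problem \eqref{e:CP} has a unique entropy solution $\bU$, defined on the whole of $\D$.
\item Every consistent sequence of follow-the-leader approximations, in the sense of Section~\ref{s:data}, converges to $\bU$ in $\Lloc(\D)$.
\item Let $c^j$ and $\bU_o^j$ satisfy {\bf(C)} and \eqref{e:lsc}. Assume that $c^j\to c$ and $\bU_o^j\to\bU_o$ in $\Lloc$, that $|Dc^j|\to|Dc|$ locally weakly$^*$, and that
\begin{equation}\label{e:Gamma}
\liminf_{j\to+\infty}a_o^j(x_j)\ge a_o(x)\qquad\text{whenever }x_j\to x.
\end{equation}
Then the corresponding entropy solutions converge to $\bU$ in $\Lloc(\D)$.
\end{enumerate}
\end{theorem}

Condition \eqref{e:Gamma} is automatic if $a$ is constant. In general, it prevents a vanishing mass of slow vehicles from being placed in front of faster ones. The next statement, proved in Section~\ref{s:nonex}, shows that \eqref{e:lsc} cannot be omitted.

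\begin{proposition}\label{p:nonex}
Let $c\equiv1$, $\calV(\rho,w)=w-\rho$ and $[\uw,\ow]=[1,2]$. There is a measurable $w_o\colon\R\to\{1,2\}$ such that problem \eqref{e:CP} with $\rho_o\equiv1/4$ has no entropy solution.
\end{proposition}

\subsection{Application to the ARZ model with discontinuous flux}

Let $\calV(\rho,w)=V(w-p(\rho))$. Assume that $p$ is continuous on $[0,+\infty)$ and $\mathbf C^2$ on $(0,+\infty)$, with $p(0)=0$ and $p'>0$, and that $0<\uw<\ow<\sup p$. Assume also that $V\in\mathbf C^2([0,\ow])$, $V(0)=0$ and $V'>0$. Then {\bf(V)} holds with $R=p^{-1}$ and $a=V$ under the condition of genuine non-linearity
\[\rho\,p'(\rho)^2\,V''(w-p(\rho))<\bigl(2p'(\rho)+\rho\,p''(\rho)\bigr)\,V'(w-p(\rho)),\]
which is also imposed in \cite{CFPR}. In particular, Theorems~\ref{t:uni} and~\ref{t:main} cover the speed law $c(x)\,(w-\rho^\gamma)$ for every $\gamma>0$.

We turn to the setting of \cite{CFR}. There $p(\rho)=v_{\rm ref}\ln(\rho/R_{\rm ref})$ and $\ow=0$, while $V\in\mathbf C^2([0,\overline v])$ satisfies $V(0)=0$, $V'>0$, $V<v_{\rm ref}V'$ and $v_{\rm ref}V''<V'$. Put
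\[R(w)\doteq p^{-1}(w),\qquad r\doteq\rho/R(w),\qquad\underline r\doteq e^{-\overline v/v_{\rm ref}},\qquad G(r)\doteq r\,V(-v_{\rm ref}\ln r).\]
Then $G$ is strictly decreasing and strictly concave on $[\underline r,1]$, and $G(1)=0$. The domain used in \cite{CFR} is $\calU_\star\doteq\{\underline r\le r\le1,\ \uw\le w\le0\}$, the adapted coordinates are $\widetilde{\mathbf W}\doteq(c\,G(r),w)$, and the entropy inequality for $t>0$ reads
\begin{equation}\label{e:CFR}
\partial_t|r-k|-\partial_x\bigl(c\,|G(r)-G(k)|\bigr)\le G(k)\,|Dc|\qquad\text{for all }k\in[\underline r,1].
\end{equation}
Fix $\overline s\in(0,\uc\,G(\underline r)]$ and let $\mathcal K\doteq[0,\overline s]\times[\uw,0]$. The main theorem of \cite{CFR} applies when $c$ is a step function with finitely many jumps and the initial value $\widetilde{\mathbf W}_o$ is in $\BV(\R;\mathcal K)$. The weak solution constructed there takes values in $\calU_\star$ and satisfies \eqref{e:CFR} and
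\begin{equation}\label{e:TV}
\widetilde{\mathbf W}(t,\cdot)\in\mathcal K,\qquad\TV(\widetilde{\mathbf W}(t,\cdot))\le\TV(\widetilde{\mathbf W}_o).
\end{equation}

\begin{corollary}\label{c:log}
In the setting just described, let $c$ satisfy {\bf(C)} and let $\bU_o\colon\R\to\calU_\star$ be measurable with $\widetilde{\mathbf W}_o\in\mathcal K$. Then exactly one weak solution of \eqref{e:CP} takes values in $\calU_\star$ and satisfies \eqref{e:CFR}. This solution satisfies \eqref{e:TV} for a.e.\ $t>0$.
\end{corollary}

\begin{proof}
Extend $G$ to $[0,\underline r]$ by $\alpha r-\beta r^2$, matching value and slope at $\underline r$. This gives $\beta=(G(\underline r)-\underline r\,G'(\underline r))/\underline r^2>0$. Hence $\calV=G(r)/r$ satisfies {\bf(V)} with $a\equiv\alpha$, and \eqref{e:lsc} and \eqref{e:Gamma} are automatic. For $k\in(0,1)$ and $\kappa=G(k)/k$ we have
\[k\,\En=(r-k)^+,\qquad k\,\Qn=c\,\mathbf 1_{\{r>k\}}\,(G(r)-G(k)).\]
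By \eqref{e:ren}, every weak solution satisfies $\partial_t(r-k)+\partial_x(c\,(G(r)-G(k)))=-G(k)\,Dc$. For solutions with values in $\calU_\star$, this identity implies \eqref{e:entropy} if $k<\underline r$, and \eqref{e:CFR} if $k=1$. For the other values of $k$, adding it to \eqref{e:CFR} and dividing by $2k$ turns \eqref{e:CFR} into \eqref{e:entropy}. So the two entropy conditions are equivalent in $\calU_\star$, and uniqueness follows from Theorem~\ref{t:uni}.

Sampling $c$ on finer and finer grids of $[-j,j]$ gives step functions $c^j$ as in Theorem~\ref{t:main}. Choose $\widetilde{\mathbf W}_o^j\in\BV(\R;\mathcal K)$ converging a.e.\ to $\widetilde{\mathbf W}_o$, and equal to $\widetilde{\mathbf W}_o$ if the latter is $\BV$. By Theorem~\ref{t:main}, the solutions of \cite{CFR} corresponding to $(c^j,\widetilde{\mathbf W}_o^j)$ converge in $\Lloc$ to the entropy solution of \eqref{e:CP}. The inclusion in $\calU_\star$ and \eqref{e:TV} pass to the limit.
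\end{proof}

Under the hypotheses of \cite{CFR}, our solution is therefore the one found there. Outside the setting of Corollary~\ref{c:log} we make no claim about the total variation of solutions.

\section{A minimum principle}\label{s:min}

The entropy condition enters the proof of Theorem~\ref{t:uni} only through the next lemma. It compares an entropy solution with a platoon that moves at constant speed.

\begin{lemma}\label{l:min}
Let $\bU$ be an entropy solution, $x_*\in\R$ and $0<c_0<c_{\min}(x_*)$. There is an open interval $I\ni x_*$ with the following property. Let $\kappa>0$, $0<t'<t''$ and a bounded interval $(m',m'')\subset J$ satisfy
\[\essinf_{(m',m'')}a(W)>\kappa,\qquad X\bigl([t',t'']\times(m',m'')\bigr)\subset I,\]
and set
\[\psi(t,m)\doteq X(t,m)-c_0\,\kappa\,t-\int_{m'}^m\theta_\kappa(W).\]
Assume that $\psi(t',\cdot)\ge\beta$ on $(m',m'')$ for some $\beta\in\R$, and that one of the following holds:
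\begin{enumerate}[label={\bf(\alph*)}]
\item $\psi(t,m''^-)\ge\beta$ for all $t\in[t',t'']$;
\item $M\equiv m''$ on $[t',t'']\times[x',x'']$ for some $x'<x''$ in $I$.
\end{enumerate}
Then $\psi(t'',\cdot)\ge\beta$ on $(m',m'')$.
\end{lemma}

\begin{proof}
Let $I\doteq(x_*-r,x_*+r)$ and $b(x)\doteq(Dc)^-((x,x_*+r))\ge0$. The function $c-b$ is non-decreasing on $I$, and its infimum $c(x_*-r)-(Dc)^-(I)$ tends to $c_{\min}(x_*)$ as $r\to0$. We fix $r$ so that $c-b\ge c_0$ on $I$.

Take $\Omega\doteq\{t'<t<t'',\ m'<M<m''\}$ in case {\bf(a)}, and $\Omega\doteq\{t'<t<t'',\ M>m',\ x<x''\}$ in case {\bf(b)}. In both cases $\Omega\subset(t',t'')\times I$, and \eqref{e:entropy} applies in $\Omega$ because $w=W(M)$. Since $Db=-(Dc)^-$, it takes the form
\begin{equation}\label{e:L}
\iint_\Omega\mathcal L\varphi\dd x\dd t\ge0,\qquad\mathcal L\doteq\En\,\partial_t+(\Qn+\kappa\,b)\,\partial_x,
\end{equation}
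and it extends to non-negative Lipschitz functions $\varphi$ with compact support in $\Omega$.

Consider the function
\[\Psi(t,x)\doteq x-c_0\,\kappa\,t-\int_{m'}^{M(t,x)}\theta_\kappa(W).\]
It satisfies $\Psi(t,X(t,m))=\psi(t,m)$ and $\Psi(t,x)\ge\psi(t,M(t,x)^-)$. Its derivatives are $\partial_x\Psi=1-\rho\,\theta_\kappa(w)$ and $\partial_t\Psi=c\,v\,\rho\,\theta_\kappa(w)-c_0\kappa$, where $\rho\,\theta_\kappa(w)$ means zero at vacuum. Substituting \eqref{e:pair}, we find
\begin{align}
\mathcal L\Psi&=\kappa\,(c-b-c_0)\,\En+\kappa\,b\,(1-\rho\,\theta_\kappa(w))^+\ge0,\label{e:LPsi}\\
\mathcal LM&=\rho\,\bigl(\kappa\,b-c\,(\kappa-v)^+\bigr)\le\rho\,(c\,v-c_0\,\kappa).\label{e:LM}
\end{align}

Fix $\beta'<\beta$, let $\chi(s)\doteq(\beta'-s)^+$, and test \eqref{e:L} with
\[\varphi=\chi(\Psi)\,\eta(t)\,\zeta(M)\,\vartheta.\]
The three cut-offs take values in $[0,1]$ and are chosen as follows.
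\begin{itemize}[leftmargin=*]
\item The function $\zeta$ vanishes near $m'$, and $0\le\zeta'\in\Cc((m',m''))$.
\item The function $\vartheta$ equals $1$ on the support of $\zeta'(M)$. In case {\bf(a)}, it is a function of $M$ that vanishes near $m''$ and varies only where $\chi(\Psi)=0$. This is possible because, by \eqref{e:Lip}, $\psi(t,m)\to\psi(t,m''^-)$ uniformly in $t$ as $m\uparrow m''$. In case {\bf(b)}, it is a function of $x$ that decreases from $1$ to $0$ inside $(x',x'')$. There $\rho=0$, so $\mathcal L\vartheta=\kappa\,b\,\vartheta'\le0$.
\item The function $\eta\in\Cc((t',t''))$ approximates $1$, and increases only at times so close to $t'$ that $\chi(\Psi)\,\zeta(M)\,\vartheta=0$.
\end{itemize}
The terms in which $\mathcal L$ acts on $\chi(\Psi)$, $\eta$ or $\vartheta$ are non-positive, by \eqref{e:LPsi}, by $\En\ge0$ and by these choices. We estimate the remaining term by \eqref{e:LM}, pass to the variables $(t,m)$ and let $\eta\to1$. Since $\psi(t',\cdot)\ge\beta'$, we obtain
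\[0\le\int_{m'}^{m''}\zeta'(m)\int_{t'}^{t''}\chi(\psi)\,\partial_t\psi\dd t\dd m=-\frac12\int_{m'}^{m''}\zeta'(m)\,\chi(\psi(t'',m))^2\dd m.\]
As $\zeta$ and $\beta'$ are arbitrary and $\psi(t'',\cdot)$ is right-continuous, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{t:uni}}\label{s:uni}

We call $Z\colon[0,+\infty)\times J\to\R$ a \emph{subsolution} if it satisfies \eqref{e:Lip}, if $Z(t,\cdot)-\Theta$ is non-decreasing for every $t$, and if
\begin{equation}\label{e:sub}
\partial_tZ\le c(Z)\,\calV(1/\partial_mZ,W)\qquad\text{a.e.}
\end{equation}

\begin{proposition}\label{p:comp}
Let $X$ be the trajectories of an entropy solution, and let $Z$ be a subsolution with $Z(0,\cdot)\le X_o$. Then $Z\le X$ on $[0,+\infty)\times J$.
\end{proposition}

This proposition implies Theorem~\ref{t:uni}. Indeed, by Lemma~\ref{l:Lag} the trajectories of any weak solution form a subsolution, and they determine that solution. This gives maximality and uniqueness. For \eqref{e:cstab}, put $\sigma\doteq1+\|c-\tilde c\|_{\mathbf L^\infty}/\uc$. Then $\tilde c\le\sigma c$, so $\widetilde X(t/\sigma,m)$ is a subsolution for $c$. Therefore $\widetilde X(t,m)\le X(\sigma t,m)\le X(t,m)+\ou\,(\sigma-1)\,t$, and we conclude by symmetry.

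We prove Proposition~\ref{p:comp} in three steps. We shall use the fact that a real function that is monotone in each of its variables is measurable and differentiable almost everywhere \cite{CC}.

\subsection{Passage times}

We work in the variables $(y,m)$, where $y=x-\Theta(m)$. In formulas involving these variables, $x$ stands for $y+\Theta(m)$. We call a function of $(y,m)$ \emph{monotone} if it is non-decreasing in $y$ and non-increasing in $m$. For such a function $T$ we set
\[\mathcal H[T]\doteq H_{W(m)}(\partial_yT,-\partial_mT),\qquad H_w(\alpha,\beta)\doteq\alpha\,g_w(\beta/\alpha),\qquad H_w(0,\beta)\doteq0.\]
By Lemma~\ref{l:theta}, $H_w$ is continuous and concave on $[0,+\infty)^2$. With $\lambda\doteq\min_wg_w(1)>0$, it satisfies
\begin{equation}\label{e:H}
\lambda\min\{\alpha,\beta\}\le H_w(\alpha,\beta)\le L\min\{\alpha,\beta\}.
\end{equation}
By concavity and \eqref{e:H}, it is non-decreasing and $L$-Lipschitz in each variable.

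Let $z\doteq Z-\Theta$ and $Y\doteq X-\Theta$. Both are non-decreasing in $t$ and in $m$. Fix $t_1>0$ and $m_1\in J$, and put $y_1\doteq z(t_1,m_1)$. We have to prove that $Y(t_1,m_1)\ge y_1$. This is obvious if $y_1=z(0,m_1)$, so we assume $y_1>z(0,m_1)$. On the set
\[\mathcal P\doteq\{(y,m):m\in J,\ m>m_1,\ z(0,m)<y<y_1\}\]
we define the passage time
\[T(y,m)\doteq\min\{t:z(t,m)=y\}\in(0,t_1].\]
It is monotone, and left-continuous in $y$.

The Lipschitz function $z(\cdot,m)$ maps null sets, and also its critical set, to null sets. Hence, for a.e.\ $m$ and a.e.\ $y$ with $(y,m)\in\mathcal P$, the function $z$ is differentiable at $(T(y,m),m)$, with $\partial_tz>0$, and \eqref{e:sub} holds there. At such points $\partial_yT=1/\partial_tz$ and $-\partial_mT=\partial_mz/\partial_tz$. Since \eqref{e:sub} reads $\partial_tz\le c\,g_W(\partial_mz)$, we get
\begin{equation}\label{e:T}
c(x)\,\mathcal H[T]\ge1\qquad\text{a.e.}
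\end{equation}
In particular $-\partial_mT\ge1/\ou$ a.e. If $(y,m)\in\mathcal P$, then $(y,y_1)\times(m_1,m)\subset\mathcal P$, and integration in $m$ gives $m\le m_1+\ou\,t_1$. Thus $\mathcal P$ is contained in the rectangle
\[Q\doteq(y_2-1,y_1)\times(m_1,m_2+1),\qquad y_2\doteq z(0,m_1)-1,\qquad m_2\doteq m_1+\ou\,t_1+1.\]

On $Q\setminus\mathcal P$ we set
\[T(y,m)\doteq-\frac{(y_1-y)+(m-m_1)}{\uc\,\lambda}<0.\]
The extended function is bounded, monotone and left-continuous in $y$. It satisfies \eqref{e:T} a.e.\ in $Q$, by \eqref{e:H} and because $\partial\mathcal P$ is a null set. Moreover,
\begin{equation}\label{e:strict}
T-(y-m)/\ou\quad\text{is monotone on }Q.
\end{equation}
In the variable $y$ this follows from \eqref{e:Lip} and $\uc\,\lambda\le\ou$. In the variable $m$ it follows from \eqref{e:T} for a.e.\ $y$, and from left-continuity for all $y$.

\subsection{Regularisation}

\begin{lemma}\label{l:reg}
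Let $T$ be a bounded function on $Q$ satisfying \eqref{e:T} and \eqref{e:strict}. Let $Q'\Subset Q$ be an open rectangle and $\delta>0$. There exist a continuous function $\gamma=\gamma(x)$ with $0<\gamma<c_{\min}$ on $\overline{Q'}$, and a monotone function $S$ on $Q'$, such that:
\begin{enumerate}[label={\bf(\roman*)}]
\item $S(\cdot,m)$ is bounded in $\mathbf C^2$, uniformly in $m$;
\item $T(y^+,m)-\delta\le S(y,m)\le\sup T+\delta$;
\item for every $y$, we have $\gamma(x)\,\mathcal H[S]\ge1$ for a.e.\ $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on a rectangle $Q''$ with $Q'\Subset Q''\Subset Q$. Below, $\eps>0$ is small and $C$ denotes constants that depend only on $\oc$, $L$ and $\max\theta_0$.

Choose a step function $\hat c$, with finitely many jump points $\xi_k$, such that $(1-2\eps)\,c\le\hat c\le(1-\eps)\,c$ on the range of $x$ over $Q$. Let $\sigma_k=\pm1$ be the sign of the jump at $\xi_k$. Fix $r\in(0,1)$ so that the intervals $[\xi_k-2r,\xi_k+2r]$ are disjoint. For small $h\in(0,r/2)$ put
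\[\hat c_h(x)\doteq\min\{\hat c(x-h),\hat c(x+h)\},\qquad T_k(y,m)\doteq T(y-\sigma_kh,m),\qquad\phi_k\doteq\eps\,(r-|x-\xi_k|).\]
Then $\hat c_h(x)=\hat c(x-\sigma_kh)$ for $|x-\xi_k|<r$, and $\hat c_h=\hat c$ outside the layers $|x-\xi_k|\le h$. We first modify $T$ so that it nearly satisfies \eqref{e:T} with $\hat c_h$ in place of $c$.

\emph{Step 1: shifting near the jumps.} Define
\[\widehat T\doteq T+\sum_k\sigma_k\,\bigl(\phi_k-|T-T_k|\bigr)^+.\]
We have $|\widehat T-T|\le\eps$, and $\widehat T=T$ if $|x-\xi_k|\ge r$ for all $k$. In the strip $|x-\xi_k|<2r$ we have
\[\widehat T=\max\{T,T_k+\phi_k\}\ \text{ if }\sigma_k=1,\qquad\widehat T=\min\{T,T_k-\phi_k\}\ \text{ if }\sigma_k=-1.\]
Since $|\nabla\phi_k|\le C\eps$, \eqref{e:strict} shows that $T_k+\sigma_k\phi_k$ is monotone for small $\eps$. Hence $\widehat T$ is monotone. By \eqref{e:T} and the Lipschitz continuity of $H_w$, the inequality
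\begin{equation}\label{e:almost}
\hat c_h(x)\,\mathcal H[\,\cdot\,]\ge1-C\eps
\end{equation}
is satisfied a.e.\ by $T_k+\sigma_k\phi_k$ in the strip $|x-\xi_k|<r$, and by $T$ outside the layers. The gradients of two functions agree a.e.\ on the set where the functions agree. As $\phi_k>\eps r/2$ in the $k$-th layer, $\widehat T$ satisfies \eqref{e:almost} a.e.\ outside the sets
\[B_k\doteq\{(y,m)\in Q'':|x-\xi_k|\le h,\ |T-T_k|\ge\eps r/2\}.\]

\emph{Step 2: the exceptional sets.} Let $(y,m)$ and $(y',m')$ belong to $B_k$, with $y'\ge y+3h$. Then $\Theta(m')\le\Theta(m)-h$, so $m'<m$ and
\[T(y'-h,m')\ge T(y+h,m)\ge T(y-h,m)+\eps r/2.\]
Thus a family of points of $B_k$ whose $y$-coordinates are at least $3h$ apart has at most $1+4\sup|T|/(\eps r)$ elements. This bound does not depend on $h$. Moreover, two points of $B_k$ with $|y-y'|<3h$ satisfy $|m-m'|\le5\oR h$. Taking a maximal family for each $k$, we find sets $E_1,E_2\subset\R$ with
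\[\bigcup_kB_k\subset E_1\times E_2,\qquad|E_1|+|E_2|=O(h)\quad\text{as }h\to0.\]
Now let
\[\widetilde T(y,m)\doteq\widehat T(y,m)+\frac2{\uc\,\lambda}\Bigl(|E_1\cap(-\infty,y)|+|E_2\cap(m,+\infty)|\Bigr).\]
This function is monotone and $\mathcal H[\widetilde T]\ge\mathcal H[\widehat T]$ a.e. On $E_1\times E_2$ we have $\mathcal H[\widetilde T]\ge2/\uc\ge1/\hat c_h$ a.e., by \eqref{e:H}. So $\widetilde T$ satisfies \eqref{e:almost} a.e.\ in $Q''$. We fix $h$ so small that $|\widetilde T-T|\le2\eps$.

\emph{Step 3: mollification.} Interpolating linearly on the half of each layer where $\hat c_h<\hat c$, we obtain a continuous $\gamma$ with $\hat c_h\le\gamma\le\hat c$ a.e. In particular $\gamma\le(1-\eps)\,c_{\min}$. Let $\omega$ be a mollifier supported in a short interval $(0,h')$, and put
\[S_0(y,m)\doteq\int\widetilde T(y+s,m)\,\omega(s)\dd s.\]
This function is monotone and satisfies {\bf(i)}. Fix $y$. For a.e.\ $m$, Fatou's lemma shows that $\partial_yS_0$ and $-\partial_mS_0$ are at least the corresponding averages of $\partial_y\widetilde T$ and $-\partial_m\widetilde T$. The monotonicity and concavity of $H_w$ give, for $h'$ small,
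\[\gamma(x)\,\mathcal H[S_0]\ge(1-C\eps)\int\frac{\gamma(x)}{\gamma(x+s)}\,\omega(s)\dd s\ge1-2C\eps.\]
The function $S\doteq S_0/(1-2C\eps)$ satisfies {\bf(i)} and {\bf(iii)}. Since $T$ is bounded, it also satisfies {\bf(ii)} if $\eps$ is small enough.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
Fix $\hat t>t_1$, $\hat y\in(z(0,m_1),y_1)$, $\hat m\in(m_1,m_1+1)\cap J$ and $\delta>0$. Apply Lemma~\ref{l:reg} with $Q'\doteq(y_2,\hat y)\times(\hat m,m_2)$, and put
\[\Sigma(y,m)\doteq S(y,m)+\frac{\delta}{\hat y-y}.\]
The function $\Sigma$ is monotone and still satisfies {\bf(iii)}. Consider
\[\Phi(t,m)\doteq\Sigma(Y(t,m),m)-t\qquad\text{on}\qquad\mathcal D\doteq\{(t,m):0\le t\le\hat t,\ m\in J,\ m>\hat m,\ Y(t,m)<\hat y\}.\]
On $\mathcal D$ we have $Y(t,m)\ge Y(0,m)\ge z(0,m)$, so $(Y(t,m)+s,m)\in\mathcal P$ for small $s>0$. It follows that $m\le m_2-1$ and $Y\ge y_2+1$, so $\Phi$ is well defined. It also follows, by {\bf(ii)}, that $\Phi\ge-\delta-t$. We claim that
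\begin{equation}\label{e:claim}
\Phi\ge-\delta\qquad\text{on }\mathcal D.
\end{equation}
Grant this for a moment. If $Y(\hat t,m)<\hat y$ for some $m>\hat m$, then \eqref{e:claim} and {\bf(ii)} give $\hat t\le t_1+2\delta+\delta/(\hat y-Y(\hat t,m))$, which is false for small $\delta$. Hence $Y(\hat t,\hat m)\ge\hat y$. Letting $\hat m\downarrow m_1$, $\hat t\downarrow t_1$ and $\hat y\uparrow y_1$, we obtain $Y(t_1,m_1)\ge y_1$, as required.

Suppose that \eqref{e:claim} fails, and take a minimising sequence for $\Phi$ converging to some $(t_*,m_*)$. Then $t_*>0$, and $Y$ stays away from $\hat y$ along the sequence. We have $\Sigma(y,m^+)\le\Sigma(y,m)\le\Sigma(y,m^-)$, and $Y$ is Lipschitz in $t$ and right-continuous in $m$. Therefore one of the following cases occurs:
\begin{itemize}
\item[$(+)$] $\inf\Phi=\Phi(t_*,m_*^+)$;
\item[$(-)$] $\inf\Phi=\Phi(t_*,m_*^-)$, $m_*>\hat m$ and $X(t_*,m_*^-)<X(t_*,m_*)$.
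\end{itemize}
The second case includes $m_*=\sup J$, for which $X(t_*,m_*)=+\infty$. With the sign of the case at hand, put $y_*\doteq Y(t_*,m_*^\pm)<\hat y$ and $x_*\doteq X(t_*,m_*^\pm)$.

By {\bf(i)}, $S(\cdot,m)\to S(\cdot,m_*^\pm)$ in $\mathbf C^1$ as $m\to m_*^\pm$. Hence $\partial_y\Sigma(y,m)$ has a limit $\alpha>0$ as $y\to y_*$ and $m\to m_*^\pm$. Choose $c_0\in(\gamma(x_*),c_{\min}(x_*))$, and then $0<\alpha_-<\alpha<\alpha_+$ and $\kappa,\kappa'$ such that
\[\frac1{c_0\,\alpha_-}<\kappa<\kappa'<\frac1{\gamma(x_*)\,\alpha_+}.\]
For $y$ near $y_*$ and $m$ near $m_*$ on the relevant side, we have $\alpha_-\le\partial_y\Sigma\le\alpha_+$. For every such $y$ and a.e.\ such $m$, property {\bf(iii)} gives $H_{W(m)}(\alpha_+,-\partial_m\Sigma)\ge1/\gamma(x)\ge\kappa'\alpha_+$. By the definition of $H_w$, this means
\begin{equation}\label{e:slope}
a(W(m))>\kappa',\qquad-\partial_m\Sigma(y,m)\ge\alpha_+\,(\theta_{\kappa'}-\theta_0)(W(m)).
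\end{equation}
Up to an additive constant, the function of Lemma~\ref{l:min} is
\[\psi(t,m)\doteq X(t,m)-x_*+c_0\,\kappa\,(t_*-t)-\int_{m_*}^m\theta_\kappa(W),\]
and $\psi(t_*,m_*^\pm)=0$. Let $\eps_0\doteq\min\{c_0\kappa-1/\alpha_-,\,(\kappa'-\kappa)/L\}>0$.

\emph{Case $(+)$.} Let $t\le t_*$ and $m>m_*$ be close to $t_*$ and $m_*$. Then $(t,m)\in\mathcal D$. By minimality, \eqref{e:slope} and the mean value theorem, there is $\tilde\alpha\in[\alpha_-,\alpha_+]$ such that
\[t-t_*\le\Sigma(Y(t,m),m)-\Sigma(y_*,m_*^+)\le\tilde\alpha\,(Y(t,m)-y_*)-\alpha_+\int_{m_*}^m(\theta_{\kappa'}-\theta_0)(W).\]
Hence $X(t,m)-x_*\ge-(t_*-t)/\alpha_-+\int_{m_*}^m\theta_{\kappa'}(W)$, and by Lemma~\ref{l:theta}
\[\psi(t,m)\ge\eps_0\,\bigl((t_*-t)+(m-m_*)\bigr).\]
For small $r$, Lemma~\ref{l:min}{\bf(a)} on $[t_*-r,t_*]\times(m_*,m_*+r)$ gives $\psi(t_*,m_*^+)\ge\eps_0r$. This contradicts $\psi(t_*,m_*^+)=0$.

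\emph{Case $(-)$.} Take $t'<t_*$ close to $t_*$. By \eqref{e:Lip}, the vacuum to the right of $x_*$ is present throughout $[t',t_*]$, so condition {\bf(b)} of Lemma~\ref{l:min} holds with $m''=m_*$. By minimality,
\[t'-t_*\le\Sigma(Y(t',m_*^-),m_*^-)-\Sigma(y_*,m_*^-)\le\alpha_-\,\bigl(X(t',m_*^-)-x_*\bigr).\]
Thus $\psi(t',m_*^-)\ge2\beta$, where $\beta\doteq\eps_0(t_*-t')/2>0$. For $m'<m_*$ close to $m_*$ we then have $\psi(t',\cdot)\ge\beta$ on $(m',m_*)$. Lemma~\ref{l:min} gives $\psi(t_*,m_*^-)\ge\beta$, which is again a contradiction. This proves \eqref{e:claim}.
\end{proof}

\subsection{A datum with no entropy solution}\label{s:nonex}

\begin{proof}[Proof of Proposition~\ref{p:nonex}]
Let $\{r_k\}_{k\ge1}$ enumerate the rationals, and let $O_k\doteq(r_k-16^{-k},r_k)$ and $O\doteq\bigcup_kO_k$. Put $W=1$ on $O$, $W=2$ elsewhere, and $w_o(x)\doteq W(x/4)$. Then $X_o(m)=4m$. Suppose that an entropy solution exists. Almost every vehicle with label in $O$ has speed at most $1$. Since $O$ is open and dense and $X$ is monotone in $m$, we get $X(t,m)\le4m+t$ for all $m$.

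Define $Z(t,m)\doteq4m+t-\sum_kd_k(t,m)$, where
\[d_k(t,m)\doteq\begin{cases}
0&\text{if }m\ge r_k,\\
4^{-k}t+4^k(r_k-m)&\text{if }m\in O_k,\\
\bigl(4^{-k}(t+1)-2^{-k}(r_k-16^{-k}-m)\bigr)^+&\text{if }m\le r_k-16^{-k}.
\end{cases}\]
We have $2/3\le\partial_tZ\le1$. Each $d_k-2^{-k}m$ is non-increasing in $m$, so $Z-3m$ is non-decreasing, and so is $Z-\Theta$. On $O_k$ we have $\partial_mZ\ge4^k$ and $\partial_tZ\le1-4^{-k}\le W-1/\partial_mZ$. Outside $O$ we have $\partial_tZ\le1<W-1/\partial_mZ$. Hence $Z$ is a subsolution with $Z(0,\cdot)\le X_o$, and $Z\le X$ by Proposition~\ref{p:comp}.

For $t\le1$, the function $d_k(t,\cdot)$ vanishes outside a fixed interval of length $16^{-k}+2^{1-k}$ that contains $O_k$. The complement $E$ of the union of these intervals has infinite measure, and $X=4m+t$ on $[0,1]\times E$. Almost everywhere on this set we have $\partial_tX=1$, $\partial_mX=4$ and $W=2$. But \eqref{e:HJ} requires $\partial_tX=7/4$ there.
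\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:ex}

\subsection{Approximate solution}

A \emph{discrete datum} consists of a number $\ell>0$, labels $m_1<\dots<m_N$ with $m_{i+1}-m_i=\ell$, markers $w_i\in[\uw,\ow]$, and positions $x_i(0)$ with $x_{i+1}(0)-x_i(0)\ge\ell\,\theta_0(w_i)$. We consider a sequence of discrete data, together with coefficients $c^n$ satisfying {\bf(C)}. The index $n$ is omitted from $\ell$, $N$ and the quantities attached to a single vehicle.

Let $\Gamma^n(x)\doteq\int_0^x1/c^n$ and $\Gamma(x)\doteq\int_0^x1/c$. The follow-the-leader system is
\begin{equation}\label{e:FtL}
\frac{\mathrm d}{\mathrm dt}\Gamma^n(x_i)=v_i\doteq\calV(1/\tau_i,w_i),\qquad\tau_i\doteq\frac{x_{i+1}-x_i}\ell\ \text{ for }i<N,\qquad\tau_N\doteq+\infty.
\end{equation}
We extend $\calV$ by zero for $\rho>R(w)$. Then \eqref{e:FtL} is a Lipschitz system in the unknowns $\Gamma^n(x_i)$, so it has a unique global solution. This solution satisfies $\dot x_i=c^n(x_i)\,v_i\in[0,\ou]$ a.e. The constraint $\tau_i\ge\theta_0(w_i)$ is preserved, because $v_i=0$ whenever it fails.

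We set $\bU^n\doteq(1,w_i)/\tau_i$ on $[x_i,x_{i+1})$ and $\bU^n\doteq\mathbf 0$ outside $[x_1,x_N)$. We let $M^n(t,\cdot)$ be the primitive of $\rho^n(t,\cdot)$ with $M^n(t,x_i(t))=m_i$. It satisfies \eqref{e:M} and $\partial_xM^n\le\oR$. Finally, $X^n$, $v^n$, $\tau^n$ and $W^n$ denote the functions equal to $x_i$, $v_i$, $\tau_i$ and $w_i$ for $m\in[m_i,m_{i+1})$.

\subsection{Approximation of the initial datum}\label{s:data}

We call the sequence \emph{consistent} with $(c,\bU_o)$ if the following conditions hold.
\begin{enumerate}[label={\bf(D\arabic*)},leftmargin=12mm]
\item $c^n\to c$ in $\Lloc$, and $|Dc^n|\to|Dc|$ locally weakly$^*$.
\item $\ell\to0$, $M^n(0,\cdot)\to M_o$ locally uniformly, and $W^n\to W$ in $\Lloc(J)$.
\item For all $x\in\R$ and $\eps>0$ there is $r>0$ such that, for large $n$, every vehicle with $|x_i(0)-x|<r$ has $a(w_i)\ge a_o(x)-\eps$.
\end{enumerate}
Condition {\bf(D1)} implies that $\Gamma^n\to\Gamma$ locally uniformly and that $(Dc^n)^-\to(Dc)^-$ locally weakly$^*$. It also gives $\limsup_n|Dc^n|(K)\le|Dc|(K)$ for compact $K$, and hence
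\begin{equation}\label{e:cn}
\lim_{r\downarrow0}\ \limsup_{n\to+\infty}\ \sup_{|x'-x|\le r}|c^n(x')-c(x)|=0\qquad\text{at every continuity point $x$ of $c$}.
\end{equation}

\begin{lemma}\label{l:data}
There exists a consistent sequence with $c^n=c$.
\end{lemma}

\begin{proof}
Let $J_n$ be compact intervals increasing to $J$. For $s\in(0,\ell)$, take the labels $(s+\ell\,\mathbb Z)\cap J_n$ and the markers $w_i\doteq W(m_i)$. By continuity of translations in $\mathbf L^1$, the average over $s$ of
\[\int_{m_1}^{m_N}\bigl(|W^n-W|+|\theta_0(W^n)-\theta_0(W)|\bigr)\]
tends to zero with $\ell$. Moreover $a(W)\ge a_o(X_o)$ a.e. We can therefore choose $\ell\le1/n$ and $s$ so that this integral is at most $1/n$ and $a(w_i)\ge a_o(X_o(m_i))$ for all $i$. Put
\[x_i(0)\doteq X_o(m_i)+\int_{m_1}^{m_i}\bigl(\theta_0(W^n)-\theta_0(W)\bigr).\]
This is a discrete datum because $X_o-\Theta$ is non-decreasing, and
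\begin{equation}\label{e:sample}
|x_i(0)-X_o(m_i)|\le1/n,\qquad a(w_i)\ge a_o(X_o(m_i)).
\end{equation}
Since $m_1\to\inf J$ and $m_N\to\sup J$, condition {\bf(D2)} holds. Condition {\bf(D3)} follows from \eqref{e:sample} and the lower semicontinuity of $a_o$.
\end{proof}

\subsection{Convergence}

Fix a consistent sequence. Along a subsequence, $M^n$ converges locally uniformly to a counting function $M$. Let $X$ be the corresponding trajectories. Since $M^n(t,x_i(t))=m_i$, the following property holds for any choice of vehicles $i=i(n)$.
\begin{enumerate}[leftmargin=10mm]
\item[\bf(P)] If $t_n\to t$ and $m_i\to m$, then every cluster point of $x_i(t_n)$ lies in $[X(t,m^-),X(t,m)]$.
\end{enumerate}
In particular $X^n(t,m)\to X(t,m)$ whenever $X(t,\cdot)$ is continuous at $m\in J$. Passing to the limit in $\tau_i\ge\theta_0(w_i)$, we see that $X(t,\cdot)-\Theta$ is non-decreasing. By \eqref{e:dX}, the function
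\[\bU\doteq\partial_xM\,(1,W(M))\]
therefore takes values in $\calU$.

\begin{proposition}\label{p:weak}
$\bU$ is a weak solution of \eqref{e:CP}.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:Lag} it suffices to prove \eqref{e:HJ}. Almost every $(t_*,m_*)\in(0,+\infty)\times J$ has the following properties:
\begin{itemize}
\item $X$ is differentiable at $(t_*,m_*)$, and $c$ is continuous at $x_*\doteq X(t_*,m_*)$;
\item $m_*$ is a Lebesgue point of $W$ and a continuity point of $X_o$;
\item $a_o(X_o(m_*))=a(W(m_*))$.
\end{itemize}
The last property is \eqref{e:lsc}. At such a point put $v'\doteq\partial_tX/c(x_*)$ and $v''\doteq\calV(1/\partial_mX,W(m_*))<a(W(m_*))$.

Suppose that $v'\ne v''$, and pick $\kappa<a(W(m_*))$ strictly between them. By {\bf(P)} at $t=0$, by {\bf(D3)} and by Lemma~\ref{l:theta}, the functions $\theta_\kappa(W^n)$ are uniformly bounded near $m_*$ for large $n$. Hence they converge to $\theta_\kappa(W)$ in $\mathbf L^1$ near $m_*$, and $m_*$ is a Lebesgue point of the limit. Fix $u$ strictly between $c(x_*)\,v'$ and $c(x_*)\,\kappa$, and let
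\[\psi(t,m)\doteq X(t,m)-u\,t-\int_{m_*}^m\theta_\kappa(W),\qquad\psi_i(t)\doteq x_i(t)-u\,t-\int_{m_*}^{m_i}\theta_\kappa(W^n).\]

Assume first that $v'<\kappa<v''$. Then $\partial_t\psi<0<\partial_m\psi$ at $(t_*,m_*)$. So there is $\eps>0$ such that, for all small $r$, we have $\psi\ge\psi(t_*,m_*)+\eps r$ in a neighbourhood of the sides $t=t_*-r$ and $m=m_*+r$ of the square $[t_*-r,t_*]\times[m_*,m_*+r]$. Minimise $\psi_i(t)$ over all $(t,m_i)$ in this square. By {\bf(P)}, for large $n$ the minimum is attained at a point where $t>t_*-r$ and $m_{i+1}\le m_*+r$. There $\psi_{i+1}(t)\ge\psi_i(t)$, that is $\tau_i(t)\ge\theta_\kappa(w_i)$, and so $v_i(t)\ge\kappa$. If $r$ is small and $n$ is large, \eqref{e:cn} and the continuity of $v_i$ give $\dot x_i>u$ a.e.\ near $t$. Thus $\psi_i$ is strictly increasing near $t$, which contradicts minimality.

If $v''<\kappa<v'$, the same argument applies to the maximum, with all the inequalities between values of $\psi$, spacings and speeds reversed.
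\end{proof}

In the variables $(t,m)$ we now write $v\doteq\calV(1/\partial_mX,W)$.

\begin{lemma}\label{l:strong}
We have $v^n\to v$ and $\tau^n\to\partial_mX$ locally in measure on $(0,+\infty)\times J$, and $\bU^n\to\bU$ in $\Lloc(\D)$.
\end{lemma}

\begin{proof}
By \eqref{e:FtL} and \eqref{e:HJ}, the functions $v^n=\partial_t\Gamma^n(X^n)$ converge weakly$^*$ to $\partial_t\Gamma(X)=v$. Let $\nu=\nu_{t,m}$ be a Young measure generated by a subsequence of $v^n$. Its barycentre is $v$. The functions
\[\theta_{v^n}(W^n)=\tau^n=\frac{X^n(t,m+\ell)-X^n(t,m)}\ell\]
converge in distributions to the measure $D_mX$. Since $W^n\to W$ in measure and $\theta$ is non-negative and continuous, the lower semicontinuity theorem for Young measures gives $\int\theta_k(W)\dd\nu(k)\le D_mX$ in the sense of measures. Taking absolutely continuous parts, we find
\[\int\theta_k(W)\dd\nu(k)\le\partial_mX=\theta_v(W)<+\infty\qquad\text{a.e.}\]
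Strict convexity in $k$ forces $\nu=\delta_v$. This proves the convergence of $v^n$, and that of $\tau^n$ follows from Lemma~\ref{l:theta}.

Let $\phi$ be continuous and $\varphi\in\Cc(\D)$. The change of variable $m=M^n(t,x)$, property {\bf(P)} and dominated convergence give
\[\iint\rho^n\,\phi(\rho^n,w^n)\,\varphi\dd x\dd t\longrightarrow\iint\phi(1/\partial_mX,W)\,\varphi(t,X)\dd m\dd t=\iint\rho\,\phi(\rho,w)\,\varphi\dd x\dd t.\]
The choices $\phi=1$, $\phi=w$ and $\phi=\rho\,(1+w^2)$ show that $\bU^n\to\bU$ and $|\bU^n|^2\to|\bU|^2$ weakly$^*$, where $|\cdot|$ is the Euclidean norm. Hence the convergence is strong.
\end{proof}

\subsection{Consistency of the scheme}

Let $\kappa$ and $\Omega$ be as in Definition~\ref{d:entropy}. By a partition of unity, it suffices to prove \eqref{e:entropy} near a given point $(t_*,x_*)\in\Omega$. Put $m_*\doteq M(t_*,x_*)$. If $X(t_*,m_*^-)<x_*<X(t_*,m_*)$, then $\rho=0$ near the point and there is nothing to prove. We therefore assume that $x_*$ is one of the two end points.

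Fix $\kappa<\kappa'<\kappa''\le\oa$ such that $a(w)\ge\kappa''$ a.e.\ on $\Omega\cap\{\rho>0\}$. Since $\Omega$ is open and $w=W(M)$, for either sign we have
\begin{equation}\label{e:fast}
x_*=X(t_*,m_*^\pm)\quad\Longrightarrow\quad a(W)\ge\kappa''\ \text{ a.e.\ near $m_*$, on the side }\pm.
\end{equation}
We call a vehicle \emph{slow} if $a(w_i)<\kappa'$. A slow vehicle at the head of a platoon would be invisible in the limit, and yet it would hold the platoon back. The next lemma excludes this.

\begin{lemma}\label{l:slow}
There is an open square $\mathcal N\subset\Omega$ centred at $(t_*,x_*)$ for which one of the following holds.
\begin{enumerate}[label={\bf(\Alph*)}]
\item $M\ge m_*$ on $\mathcal N$ and, for each $m_\flat>m_*$, no slow vehicle with $m_i>m_\flat$ visits $\mathcal N$ when $n$ is large.
\item No slow vehicle visits $\mathcal N$ when $n$ is large.
\end{enumerate}
\end{lemma}

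\begin{proof}
In terms of labels, the definition of $a_o$ reads
\begin{equation}\label{e:ao}
a_o(x)=\lim_{r\downarrow0}\ \essinf\{a(W(m)):M_o(x-r)<m<M_o(x+r)\}.
\end{equation}

Assume first that $X(t_*,m_*^-)<x_*=X(t_*,m_*)$. By \eqref{e:fast}, $a(W)\ge\kappa''$ a.e.\ on some interval $(m_*,m_*+2r)\subset J$. For $m_\flat>m_*$ we thus have $a_o\ge\kappa''$ on the compact set $\{m_\flat\le M_o\le m_*+r\}$. By {\bf(P)} and {\bf(D3)}, no vehicle with label in $[m_\flat,m_*+r]$ is slow when $n$ is large. Then {\bf(A)} holds for any square so small that $m_*\le M<m_*+r$ on its closure.

Assume now that $x_*=X(t_*,m_*^-)$, and suppose that {\bf(B)} fails for every square. Along a subsequence there are slow vehicles $i'=i'(n)$ with $x_{i'}(t_*)\to x_*$. Then $m_{i'}\to m_*$, and we may assume that $x_{i'}(0)$ converges to a point $\bar x$ with $M_o(\bar x)=m_*$. By {\bf(D3)}, $a_o(\bar x)\le\kappa'$. By \eqref{e:fast}, this low value in \eqref{e:ao} cannot come from labels to the left of $m_*$. Therefore $m_*\in J$, $\bar x=X_o(m_*)$ and
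\begin{equation}\label{e:aplus}
a^+\doteq\lim_{r\downarrow0}\ \essinf_{(m_*,m_*+r)}a(W)=a_o(\bar x)\le\kappa'.
\end{equation}
We shall show that the vehicle $i'$ keeps up with those ahead of it, that is $x_*=X(t_*,m_*)$. Then \eqref{e:fast} contradicts \eqref{e:aplus}.

By \eqref{e:HJ} we have $\partial_t\Gamma(X)\le a(W)$ a.e. Letting $m\downarrow m_*$ along labels for which $a(W(m))\to a^+$, we get
\begin{equation}\label{e:tail}
\Gamma(X(t_*,m_*))-\Gamma(X(s,m_*))\le a^+\,(t_*-s)\qquad\text{for }0\le s\le t_*.
\end{equation}
Fix $0<k<k'<a^+$. For $\eps>0$, let $i''$ be the last vehicle with label at most $m_*+\eps$. If $\eps$ is small and $n$ is large, the vehicles $i',\dots,i''$ all start close to $\bar x$. By {\bf(D3)}, they then satisfy $\theta_{k'}(w_i)\le K$, with $K$ independent of $\eps$ and $n$. Minimise
\[\Gamma^n(x_i(s))-k\,s-K\,(m_i-m_*)/\uc\qquad\text{over }0\le s\le t_*,\quad i'\le i\le i''.\]
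At a minimum point with $i<i''$ we have $\tau_i\ge K$, hence $v_i\ge k'>k$, which by \eqref{e:FtL} is possible only if $s=0$. So the minimum point satisfies $s=0$ or $i=i''$. Along a subsequence its time converges to some $s_*$. In both cases, the lower limit of its position is at least $X(s_*,m_*)$: in the first because $x_i(0)\ge x_{i'}(0)$, and in the second by {\bf(P)}. We compare the minimum with the value at $(t_*,i')$, let $n\to+\infty$ and use \eqref{e:tail}:
\[\Gamma(x_*)\ge\Gamma(X(s_*,m_*))+k\,(t_*-s_*)-K\eps/\uc\ge\Gamma(X(t_*,m_*))-(a^+-k)\,t_*-K\eps/\uc.\]
Letting $\eps\to0$ and then $k\to a^+$, we obtain $x_*=X(t_*,m_*)$.
\end{proof}

\begin{proposition}\label{p:entropy}
$\bU$ is an entropy solution of \eqref{e:CP}.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be given by Lemma~\ref{l:slow} and let $0\le\varphi\in\Cc(\mathcal N)$. Take $m_\flat>m_*$ in case {\bf(A)} and $m_\flat=-\infty$ in case {\bf(B)}. Let $\mathcal A$ be the set of vehicles $i<N$ that visit $\mathcal N$ and have $m_i>m_\flat$. It consists of consecutive indices, because $x_i(t)$ is monotone in both $i$ and $t$. For large $n$ it contains no slow vehicle, so $\theta_\kappa(w_i)\le K$ on $\mathcal A$ for a fixed $K$. Put
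\[c_i\doteq c^n(x_i),\qquad e_i\doteq(\theta_\kappa(w_i)-\tau_i)^+,\qquad b_i\doteq c_i\,(\kappa-v_i)^+,\qquad\varphi_i\doteq\varphi(t,x_i).\]
For $i\in\mathcal A$ and a.e.\ $t$ we have
\begin{align*}
\ell\,\dot e_i&=\mathbf 1_{\{v_i<\kappa\}}\bigl(c_{i+1}(\kappa-v_{i+1})-c_i(\kappa-v_i)+\kappa\,(c_i-c_{i+1})\bigr)\\
&\le b_{i+1}-b_i+\kappa\,\mathbf 1_{\{v_i<\kappa\}}\,(Dc^n)^-((x_i,x_{i+1}]).
\end{align*}
We multiply by $\varphi_{i+1}$, sum over $\mathcal A$, and sum and integrate by parts. The boundary term at the first index has the favourable sign. The one at the other end vanishes. Indeed, the vehicle just ahead of $\mathcal A$ either does not visit $\mathcal N$, or is the leader $N$ and is not slow, in which case $b_N=0$. Since $x_{i+1}-x_i\le K\ell$ whenever $i\in\mathcal A$ and $v_i<\kappa$, we obtain
\begin{multline*}
\int\sum_{i\in\mathcal A}\ell\,\Bigl(e_i\,\bigl(\partial_t\varphi+c_{i+1}v_{i+1}\,\partial_x\varphi\bigr)-b_i\,\tau_i\,\partial_x\varphi\Bigr)(t,x_i)\dd t\\
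+\kappa\iint\varphi\dd(Dc^n)^-\dd t\ge-C\ell,
\end{multline*}
with $C$ independent of $n$.

The terms in the large brackets are uniformly bounded, and the labels of $\mathcal A$ lie within $o(1)$ of the compact set $M(\overline{\mathcal N})\subset\overline J$. By {\bf(P)}, \eqref{e:cn} and Lemma~\ref{l:strong}, the functions $X^n$, $c^n(X^n)$, $v^n$ and $\tau^n$ converge locally in measure, and their translates by $\ell$ in $m$ have the same limits. Hence the first integral converges to
\[\iint_{\{m\in J,\ m>m_\flat\}}\Bigl((\theta_\kappa(W)-\partial_mX)^+\,(\partial_t\varphi+c\,v\,\partial_x\varphi)-c\,(\kappa-v)^+\,\partial_mX\,\partial_x\varphi\Bigr)\dd m\dd t,\]
where $c$ and the derivatives of $\varphi$ are evaluated at $(t,X)$. In Eulerian variables this equals
\[\iint_{\{M>m_\flat\}}(\En\,\partial_t\varphi+\Qn\,\partial_x\varphi)\dd x\dd t.\]
The second integral converges by {\bf(D1)}. This proves \eqref{e:entropy} in case {\bf(B)}. In case {\bf(A)} we let $m_\flat\downarrow m_*$ and recall that $\rho=0$ a.e.\ on $\{M=m_*\}$.
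\end{proof}

\subsection{Uniqueness and continuous dependence}

Lemma~\ref{l:data} and Proposition~\ref{p:entropy} provide an entropy solution, which is unique by Theorem~\ref{t:uni}. Every subsequence of a consistent sequence has a further subsequence that converges in $\Lloc(\D)$ to this solution, so the whole sequence converges. This proves the first two statements of Theorem~\ref{t:main}.

For the third, let $M_o^{(j)}$ and $W^{(j)}$ be the functions associated with $\bU_o^j$. Clearly $M_o^{(j)}\to M_o$ locally uniformly. For $\varphi\in\Cc(J)$ and $k=1,2$, the continuity of $\bU\mapsto\rho\,w^k$ on $\calU$ gives
\[\int(W^{(j)})^k\,\varphi\dd m=\int\rho_o^j\,(w_o^j)^k\,\varphi(M_o^{(j)})\dd x\longrightarrow\int W^k\,\varphi\dd m.\]
Hence $W^{(j)}\to W$ in $\Lloc(J)$.

For each $j$, apply Lemma~\ref{l:data} to $(c^j,\bU_o^j)$. By the second statement, we can select an index $n_j\ge j$ for which the approximate solution is within $1/j$ of the $j$-th entropy solution in $\mathbf L^1([0,j]\times[-j,j])$, and $|M^{n_j}(0,\cdot)-M_o^{(j)}|\le1/j$ on $[-j,j]$. The selected approximations form a sequence that is consistent with $(c,\bU_o)$. Indeed, {\bf(D1)} is assumed, {\bf(D2)} follows from the convergences just proved, and {\bf(D3)} follows from \eqref{e:sample} and \eqref{e:Gamma}. They therefore converge to $\bU$, and so do the entropy solutions corresponding to $(c^j,\bU_o^j)$.\qed

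\end{document}
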